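\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propertyS}{Property S}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\ch}{\mathfrak c}

\begin{document}

\title[Character table sums]{Character table sums of simple groups and Coxeter groups, and a counterexample to a conjecture of Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer, Dey and Paul proved that the sum of the entries in the character table of a finite irreducible Coxeter group is at most twice the character degree sum. They conjectured the same for alternating groups and suggested it for all finite simple groups. We prove this bound for every finite simple group, and show that the ratio of the two sums tends to one as the order of the simple group grows. For irreducible Coxeter groups we replace the constant two by the optimal constant $35/22$. We also disprove the 1975 conjecture of Fields that the ratio is at least one for every finite group. In fact, its values are dense in the positive real numbers.
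\end{abstract}

\maketitle

\section{Introduction}

Let $s(G)$ be the sum of all entries in the character table of a finite group $G$, and let $\Gamma_e(G)$ be the sum of its irreducible character degrees. Solomon~\cite{Sol} identified the row sums of the table with the multiplicities in the conjugation representation. Thus $s(G)$ and $\Gamma_e(G)$ count the irreducible constituents, with multiplicity, of the conjugation and regular representations respectively. These representations were compared for symmetric groups in~\cite{AF,Roi}, and the constituents of the former were studied for simple groups of Lie type in~\cite{HSTZ}. For recent work on $\Gamma_e(G)$, see~\cite{BHKS}.

Write $\rho(G)=s(G)/\Gamma_e(G)$. Ayyer, Dey and Paul~\cite{ADP} introduced the following condition.

\begin{propertyS}
The group $G$ satisfies $\rho(G)\le 2$.
\end{propertyS}

It fails for some groups of order $64$. The main theorem of~\cite{ADP} is that it holds for all finite irreducible Coxeter groups. The same paper conjectures it for alternating groups~\cite[Conjecture 1.3]{ADP} and raises the possibility that it holds for all finite simple groups. Our main result settles both questions and sharpens their theorem.

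\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every finite simple group $G$ satisfies $\rho(G)<2$. Moreover, $\rho(G)\to1$ as $|G|\to\infty$ through finite simple groups.
\item Every finite irreducible Coxeter group $G$ satisfies $\rho(G)\le 35/22$, with equality only in type $D_4$.
\end{enumerate}
\end{theorem}

The proof of (1) uses the classification of finite simple groups, the class number bounds of Fulman and Guralnick~\cite{FG}, and ATLAS data~\cite{Atlas} for finitely many groups. The proof of (2) uses exact formulas and tables from~\cite{ADP}, but none of its asymptotic estimates.

As for lower bounds, Fields~\cite[Remark 3 after Theorem 2]{Fie} conjectured that $\rho(G)\ge1$ for every finite group. This is part of~\cite[Conjecture 1.1]{ADP}, where it is proved for several families and checked up to order $200$. We show that there is no positive lower bound.

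\begin{theorem}\label{thm:fields}
The numbers $\rho(G)$, as $G$ runs over all finite groups, are dense in $(0,\infty)$. In particular, the conjecture of Fields is false.
\end{theorem}

We do not determine whether $\rho(G)>1$ for every nonabelian simple group, or whether some nonabelian group has $\rho(G)=1$.

The paper is arranged as follows. Section~\ref{sec:finite} contains two general tools. We treat symmetric and alternating groups in Section~\ref{sec:sym}, the remaining Coxeter groups in Section~\ref{sec:BD}, and groups of Lie type in Section~\ref{sec:lie}. Theorem~\ref{thm:fields} is proved in Section~\ref{sec:wreath}. The appendices deal with the finitely many groups left over.

\section{Character theory of finite groups}\label{sec:finite}

Let $\Gamma_G=\sum_{\chi\in\Irr(G)}\chi$, so that the values of $\Gamma_G$ are the column sums. Let $k(G)$ be the number of conjugacy classes and $c(G)$ the smallest size of a nonidentity class. Put
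\[
\eta(G)=\sum_{C\ne\{e\}}\frac1{|C|}\le\frac{k(G)-1}{c(G)},
\qquad
\Phi(G)=\frac{k(G)\,\eta(G)\,|G|}{\Gamma_e(G)^2},
\]
where $C$ runs over conjugacy classes. Clearly $\Gamma_e(G)^2\ge|G|$. By the Frobenius--Schur theorem, $\Gamma_e(G)$ is at least the number of solutions of $x^2=e$. If all representations of $G$ are realizable over $\mathbb R$, as for Coxeter groups, then $\Gamma_G(x)$ is the number of square roots of $x$. Finally, $\rho$ is multiplicative on direct products and equals $1$ on abelian groups.

The first tool is in the spirit of the comparisons in~\cite{AF,HSTZ}.

\begin{lemma}\label{lem:CS}
For every class function $\theta$ on $G$,
\[
\Big|\sum_{C\neq\{e\}}\theta(C)\Big|^2\le\langle\theta,\theta\rangle\,|G|\,\eta(G).
\]
In particular, $|\rho(G)-1|\le\sqrt{\Phi(G)}$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to the numbers $\theta(C)\sqrt{|C|/|G|}$ and $\sqrt{|G|/|C|}$. For the second statement take $\theta=\Gamma_G$, which has $\langle\theta,\theta\rangle=k(G)$.
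\end{proof}

The second tool gives the column sums of a wreath product $K\wr S_n$. Each cycle of an element has a length $\ell$ and a color $C$, the conjugacy class in $K$ of its cycle product. The multiset of pairs $(\ell,C)$ determines the conjugacy class of the element. For cyclic $K$, the following formula is due to Adin, Postnikov and Roichman~\cite{APR}; see also~\cite[Sections 3 and 6]{ADP}.

\begin{lemma}\label{lem:wreath}
For $w\in K\wr S_n$, the column sum $\Gamma_{K\wr S_n}(w)$ is the sum, over all partitions of the cycles of $w$ into singletons and pairs, of the product of the following weights.
\begin{enumerate}
\item A singleton $(\ell,C)$ has weight $\Gamma_K(C)$ if $\ell$ is odd, and $0$ otherwise.
\item A pair $(\ell,C),(\ell',C')$ has weight $\ell|K|/|C|$ if $\ell'=\ell$ and $C'=C^{-1}$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For trivial $K$ this is the count of square roots of a permutation~\cite[Proposition 3.2]{ADP}. In general, the irreducible characters of $K\wr S_n$ are induced from the subgroups $\prod_{\theta\in\Irr(K)}K\wr S_{n_\theta}$ and are indexed by families of partitions $\lambda^\theta\vdash n_\theta$~\cite[Chapter I, Appendix B]{Mbook}. Summing the induced character formula over all families gives
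\[
\Gamma_{K\wr S_n}(w)=\sum_f\ \prod_{u}f(u)(C_u)\prod_{\theta}\Gamma_{S_{n_\theta}}(w_\theta).
\]
Here $f$ runs over maps from the cycles $u$ of $w$ to $\Irr(K)$, the color of $u$ is $C_u$, and $w_\theta\in S_{n_\theta}$ is the permutation formed by the cycles in $f^{-1}(\theta)$. Expand the last product using the case of trivial $K$, and sum first over the maps $f$ that are constant on the blocks of a given partition. A singleton acquires the factor $\sum_\theta\theta(C)$ and a pair acquires $\sum_\theta\theta(C)\theta(C')$. Column orthogonality finishes the proof.
\end{proof}

\section{Symmetric and alternating groups}\label{sec:sym}

Write $s_n=s(S_n)$ and $i_n=\Gamma_e(S_n)$. Here and in the next section, terms with a negative index are zero. The recurrence $i_n=i_{n-1}+(n-1)i_{n-2}$ gives $i_n\ge n\,i_{n-2}$ and $i_n\ge2i_{n-1}$ for $n\ge2$.

\begin{proposition}\label{prop:Sn}
We have $s_n\le1.3\,i_n$ for all $n$, and $1<\rho(S_n)\le1+3.9/n$ for $n\ge13$.
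\end{proposition}

\begin{proof}
For $n\le12$, see Appendix~\ref{app:cox}. Let $n\ge13$ and use induction. In a nonidentity permutation choose a longest cycle, of length $\ell$. In Lemma~\ref{lem:wreath} this cycle is either a singleton or is paired with another $\ell$-cycle. The possible pairs have total weight at most $n-\ell$. Deleting one or two $\ell$-cycles is injective on cycle types, so
\[
s_n-i_n\le\sum_{\ell\ge3\text{ odd}}s_{n-\ell}+(n-2)\sum_{\ell\ge2}s_{n-2\ell}
\le1.3\big(2i_{n-3}+2(n-2)i_{n-4}\big)\le3.9\,i_{n-2}\le\frac{3.9}{n}\,i_n .
\]
Also $s_n>i_n$, because the column sums are nonnegative and a $3$-cycle is a square.
\end{proof}

\subsection{Proof of Property S}

Lemma~\ref{lem:CS} cannot be used directly for the alternating group $\Alt_n$, which has too many classes. We apply it only to the characters that split on restriction from $S_n$. Let $d_n$ be the number of self-conjugate partitions of $n$. This is also the number of partitions of $n$ into distinct odd parts, and these index the classes that split in $\Alt_n$. Let $z_\mu$ be the order of the centralizer in $S_n$ of an element of cycle type $\mu$.

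\begin{lemma}\label{lem:alt}
For $n\ge7$, we have $n!\,d_n\le i_n^2$ and $\eta(\Alt_n)<2.8/(n-1)$.
\end{lemma}

\begin{proof}
An $\ell$-cycle can be written in $\ell$ ways as $ab$, where $a,b$ permute its support and $a^2=b^2=e$. So a permutation of type $\mu$ with distinct parts has at least $\prod_i\mu_i=z_\mu$ such factorizations, and its class accounts for at least $n!$ of the $i_n^2$ pairs $(a,b)$. This proves the first claim.

Put $Z_n=\sum_{\mu\vdash n}z_\mu$. Removing a part from $\mu$ divides $z_\mu$ by at most $n$. Removing a largest part therefore gives $Z_n\le n!+n\sum_{j\le n-2}Z_j$. We have $Z_0,\dots,Z_4=1,1,4,11,43$ and $\sum_{j\le m}j!\le2\,m!$, so $Z_n\le2\,n!$ by induction. An even cycle type $\mu\ne(1^n)$ contributes $z_\mu/n!$ to $\eta(\Alt_n)$ if its class does not split, and $4z_\mu/n!$ if it does. In the latter case its largest part is at least $5$. Hence
\[
\eta(\Alt_n)\le\frac{2n}{n!}\big((n-2)!+(n-3)!+(n-4)!+8(n-5)!\big)
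\le\frac2{n-1}\Big(1+\frac15+\frac1{20}+\frac8{60}\Big)<\frac{2.8}{n-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:alt}
We have $\rho(\Alt_n)<2$ for $n\ge7$, and $\rho(\Alt_n)\to1$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the restriction to $\Alt_n$ of the sum of the characters of $S_n$ indexed by self-conjugate partitions. Then $2\Gamma_{\Alt_n}=\Gamma_{S_n}+\Delta$ on $\Alt_n$, and $\langle\Delta,\Delta\rangle=2d_n$. The function $\Gamma_{S_n}$ vanishes on odd permutations and equals $1$ on the split classes. Summing over the nonidentity classes of $\Alt_n$ gives
\[
\rho(\Alt_n)-1=\frac{s_n-i_n+d_n+E}{i_n+\Delta(e)},\qquad E=\sum_{C\ne\{e\}}\Delta(C).
\]
By Lemmas~\ref{lem:CS} and~\ref{lem:alt},
\[
|E|\le\sqrt{d_n\,n!\,\eta(\Alt_n)}\le i_n\sqrt{2.8/(n-1)}<0.7\,i_n .
\]
Since $s_n-i_n\le0.3\,i_n$ and $d_n\le\Delta(e)$, we get $\rho(\Alt_n)<2$. The limit follows from the same estimates, Proposition~\ref{prop:Sn}, and $d_n/i_n\le i_n/n!\to0$.
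\end{proof}

The character table of $\Alt_5$ gives $\rho(\Alt_5)=19/16$. The group $\Alt_6\cong\PSL_2(9)$ is covered in Section~\ref{sec:lie}.

\section{Weyl groups of types B and D}\label{sec:BD}

Write $s_n^B=s(B_n)$, $b_n=\Gamma_e(B_n)$ and $h_j=2^j(2j-1)!!$. Apply Lemma~\ref{lem:wreath} to $B_n=\mathbb Z_2\wr S_n$. A singleton has weight $2$ if it is a positive cycle of odd length, and weight $0$ otherwise. A pair of $\ell$-cycles of the same sign has weight $2\ell$. In particular, for $n\ge2$,
\begin{equation}\label{eq:b}
b_n=2b_{n-1}+2(n-1)b_{n-2}\ge(2n+2)b_{n-2}\ge6b_{n-2}.
\end{equation}
A diagonal matrix with $2j$ negative entries has column sum $h_jb_{n-2j}$, and the other diagonal matrices have column sum $0$. Hence
\[
s_n^B-b_n=\sum_{1\le j\le n/2}h_jb_{n-2j}+N_n,
\]
where $N_n$ is the sum of the columns of the nondiagonal classes.

By~\eqref{eq:b}, $h_jb_{n-2j}/b_n\le t_j:=\prod_{i=1}^j\frac{2i-1}{n+3-2i}$. The sequence $(t_j)$ is log-convex. For even $n\ge4$ we have $t_1=t_{n/2}=1/(n+1)$ and $t_2=t_{n/2-1}=3/(n^2-1)$. Therefore, for every even $n\ge2$,
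\begin{equation}\label{eq:diag}
\sum_{1\le j<n/2}h_jb_{n-2j}\le\frac{2.5\,b_n}{n+1},\qquad h_{n/2}\le\frac{b_n}{n+1}.
\end{equation}
Each $t_j$ decreases with $n$, so $\sum_{1\le j\le n/2}h_jb_{n-2j}\le3.5\,b_n/n$ for both parities of $n$.

\begin{proposition}\label{prop:B}
We have $\rho(B_n)<35/22$ for all $n$, and $N_n\le\frac{21}{11}\,b_n/(n+1)$ for $n\ge10$.
\end{proposition}

\begin{proof}
For $n\le9$, see Appendix~\ref{app:cox}. For $n\ge10$, use induction and remove a longest cycle as in Proposition~\ref{prop:Sn}. Allowing for both signs and using~\eqref{eq:b}, we get
\[
N_n\le2\sum_{\ell\ge3\text{ odd}}s^B_{n-\ell}+4(n-2)\sum_{\ell\ge2}s^B_{n-2\ell}
\le\frac{35}{22}\cdot\frac65\big(2b_{n-3}+4(n-2)b_{n-4}\big).
\]
Since $b_{n-3}\ge2b_{n-4}$, the bracket is at most $2b_{n-2}\le b_n/(n+1)$. This gives the bound on $N_n$. It follows that $\rho(B_n)-1<5.5/n<13/22$.
\end{proof}

\begin{proposition}\label{prop:D}
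We have $\rho(D_4)=35/22$, and $\rho(D_n)<35/22$ for $n\ge5$.
\end{proposition}

\begin{proof}
For odd $n$ we have $B_n\cong D_n\times\mathbb Z_2$, so $\rho(D_n)=\rho(B_n)$. For even $n\le14$, see Appendix~\ref{app:cox}. Let $n\ge16$ be even.

We recall two facts from~\cite[Section 5]{ADP}. First, $\Gamma_e(D_m)=(b_m+h_{m/2})/2$ for even $m\ge2$. By~\eqref{eq:diag}, this lies between $b_m/2$ and $2b_m/3$. So each coset of $D_m$ in $B_m$ contains at most $2b_m/3$ solutions of $x^2=e$. Consequently, a diagonal matrix with $2j$ negative entries, $0<j<n/2$, has at most $\frac23h_jb_{n-2j}$ square roots in $D_n$.

Second, a class of $B_n$ splits in $D_n$, into two classes, exactly when all its cycles are positive and of even length. By Lemma~\ref{lem:wreath}, the column sum of such a class in $B_n$ is at most $2^{n/4}$ times that of the same cycle type in $S_n$. The same lemma gives $b_n\ge2^{n/2}i_n$. So the second copies of the split classes contribute at most $2^{n/4}(s_n-i_n)\le0.3\cdot2^{-n/4}b_n$.

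For all remaining classes, bound the number of square roots in $D_n$ by the number in $B_n$. Dividing by $\Gamma_e(D_n)\ge b_n/2$, we obtain
\[
\rho(D_n)-1\le\frac2{n+1}\Big(\frac23\cdot2.5+1+\frac{21}{11}\Big)+0.6\cdot2^{-n/4}<0.58<\frac{13}{22}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Propositions~\ref{prop:Sn}, \ref{prop:B} and~\ref{prop:D} cover types $A$, $B$ and $D$. The dihedral and exceptional groups have $\rho<3/2$ by Appendix~\ref{app:cox}.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

Let $G$ be a simple group of Lie type over $\F_q$, of characteristic $p$. Let $r$ be the rank of the ambient algebraic group, and $d$ the order of the center of the simply connected version of $G$. We treat the Tits group with the sporadic groups. The groups
\[
\PSL_2(4),\ \PSL_2(5),\ \PSL_3(2),\ \PSL_4(2),\ \Sp_4(2)',\ \PSp_4(3),\ G_2(2)',\ {}^2G_2(3)'
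\]
are treated under their other names $\Alt_5$, $\Alt_5$, $\PSL_2(7)$, $\Alt_8$, $\PSL_2(9)$, $\PSU_4(2)$, $\PSU_3(3)$, $\PSL_2(8)$. Orthogonal groups of odd dimension are considered only for odd $q$.

A Gelfand--Graev character of $G$ is multiplicity-free of degree $|G|_{p'}$. Hence $\Gamma_e(G)\ge|G|_{p'}$, as noted by Spiga and Zalesski~\cite{SZ}. With $\gamma(G)=|G|_{p'}/|G|_p$, this gives
\begin{equation}\label{eq:Phi}
\Phi(G)\le\frac{k(G)\eta(G)}{\gamma(G)}\le\frac{k(G)^2}{c(G)\gamma(G)}.
\end{equation}
The order formulas show that $\gamma(G)\ge q-1$ for the Suzuki and Ree groups. For all other groups they give
\begin{equation}\label{eq:gamma}
\gamma(G)\ge\frac{\delta_q\,q^r}{d},\qquad\text{where }\delta_q=1-\sum_{i\ge2}q^{-i}=1-\frac1{q^2-q}.
\end{equation}

\subsection{Sizes of conjugacy classes}

The group $G$ acts faithfully on the chambers of its thick spherical building. Let $(W,S)$ be the Weyl group and $\dist$ the $W$-valued distance. For $J\subseteq S$, let $w_J$ be the longest element of $W_J$, and put $w_0=w_S$. Let $u_J$ be the order of the unipotent radical of the parabolic subgroup of type $J$.

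The description of the maximal distance in the next lemma is known. It goes back to Abramenko and Brown~\cite{AB}; see also~\cite{CLT,PVM}. We include the short proof.

\begin{lemma}\label{lem:building}
Let $x\in G\setminus\{e\}$, and choose a chamber $\ch$ for which $w=\dist(\ch,x\ch)$ has maximal length. Then $w=w_0w_J$ for some $J\subsetneq S$ such that
\begin{equation}\tag{$*$}
\text{the opposition involutions of $W$ and $W_J$ agree on $J$.}
\end{equation}
Moreover, $|x^G|\ge u_J$.
\end{lemma}

\begin{proof}
Let $J=\{s\in S: ws>w\}$, which is proper since $w\ne e$. Fix $s\in J$, and let $\ch'\ne\ch$ be $s$-adjacent to $\ch$. Then $\dist(\ch,x\ch')=ws$. If $sws>ws$, then $\dist(\ch',x\ch')=sws$, contradicting maximality. If $sw<w$, then by thickness we can choose $\ch'$ with $\dist(\ch',x\ch)=w$. Then $\dist(\ch',x\ch')=ws$, again a contradiction. So $sws<ws$ and $sw>w$, which forces $sw=ws$.

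Thus $w$ fixes the simple roots in $J$ and makes the other simple roots negative. It follows that $ww_J$ makes every simple root negative. Hence $ww_J=w_0$, and $w_0$ agrees with $w_J$ on the span of $J$. Finally, the stabilizer of $\ch$ is transitive on the $u_J$ chambers at distance $w$ from $\ch$. Each of these chambers is therefore the image of $\ch$ under a conjugate of $x$.
\end{proof}

In particular, $c(G)$ is at least the smallest order of the unipotent radical of a maximal parabolic subgroup. Condition $(*)$ gives more in two cases. For $\PSL_n(q)$ with $n\ge3$, every component of $J$ is stable under the diagram symmetry. So $J$ omits both end nodes, and $c(G)\ge q^{2n-3}$. For $E_6(q)$, the set $J$ is stable under the diagram symmetry, so $c(G)\ge q^{21}$.

For the other classical groups we need to know that very few classes are small. If the natural module has dimension $N$, define $c_1,c_2,\sigma$ as follows.
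\[
\begin{array}{l|ccc}
G&c_1&c_2&\sigma\\\hline
\PSU_N(q),\ N\ge5&q^{2N-3}&q^{4N-12}&q^2+2q\\
\PSp_N(q),\ N\ge6&q^{N-1}&q^{2N-5}&q+3\\
\PO^{\epsilon}_N(q),\ N\ge7&q^{N-2}&q^{2N-7}&q+3
\end{array}
\]
Here $c_i$ is the order of the unipotent radical of the stabilizer of a totally singular $i$-space.

\begin{lemma}\label{lem:polar}
For these groups, $\eta(G)\le\sigma/c_1+k(G)/c_2$.
\end{lemma}

\begin{proof}
We show that at most $\sigma$ nonidentity classes have size less than $c_2$, and that these have size at least $c_1$. The Weyl group has type $B_m$ or $D_m$. Number $S=\{s_1,\dots,s_m\}$ as usual, so that $u_{S\setminus\{s_i\}}=c_i$ for $i=1,2$. Take $x$, $\ch$ and $J$ as in Lemma~\ref{lem:building}.

\emph{Case 1: $J\neq S\setminus\{s_1\}$.} If $s_2\notin J$, then $u_J\ge c_2$. Otherwise $m\ge3$, and the component of $J$ containing $s_2$ has type $A$. The opposition involution of $W_J$ reverses this component. That of $W$ is trivial, except in type $D_m$ with $m$ odd, where it only exchanges $s_{m-1}$ and $s_m$. By $(*)$, the component is $\{s_2\}$. Replacing $s_2$ by $s_1$ in $J$ then leaves $u_J$ unchanged, so again $u_J\ge c_2$.

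\emph{Case 2: $J=S\setminus\{s_1\}$.} Then $|x^G|\ge c_1$. The type is $B_m$, because exactly one of $D_m$ and $D_{m-1}$ has a nontrivial opposition involution. Let $V$ be the natural module, $I(V)$ its isometry group, and $\Omega(V)$ the quasisimple subgroup covering $G$. Lift $x$ to $\Omega(V)$. If $\langle v\rangle$ is the singular point of $\ch$, then $(v,xv)\ne0$. So $H=\langle v,xv\rangle$ is a hyperbolic plane.

Suppose first that $xH\ne H$. Then $x^2v$ has a nonzero component $y$ in $H^\perp$. Choose a singular vector $v'\in H^\perp$ with $(y,v')\ne0$. Let $Q$ be the unipotent radical of the stabilizer of $\langle v\rangle$ in $\Omega(V)$, and $R$ that of the stabilizer of $\langle v'\rangle$ in $\Omega(H^\perp)$. Then $Q$ acts freely on the vectors not perpendicular to $v$, and $R$ acts freely on the vectors of $H^\perp$ not perpendicular to $v'$.

An element $ab$ of the $p$-group $QR$ that commutes with $x$ modulo scalars commutes with $x$, since the scalars form a $p'$-group. It fixes $v$, and hence also $xv$ and $x^2v$. As $b\in R$ fixes $H$ pointwise, $a\in Q$ fixes $xv$, so $a=e$. Then $b$ fixes $y$, so $b=e$. Hence $|x^G|\ge|Q||R|$. This product is $q^{4N-10}$, $q^{2N-4}$ or $q^{2N-6}$ in the three cases, and so exceeds $c_2$.

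Suppose now that $xH=H$. The chambers through $\langle v\rangle$ correspond to the chambers $\ch'$ of $H^\perp$. The distance from such a chamber to its image under $x$ is $w\dist(\ch',x\ch')$, with lengths adding. By maximality, $x$ fixes every chamber of $H^\perp$, and so is scalar on $H^\perp$. Thus, up to a scalar, $x=g\oplus1$ with $e\ne g\in I(H)$. All hyperbolic planes are conjugate under $I(V)$, and $I(V)=\Omega(V)I(H^\perp)$. Hence at most $k(I(H))-1$ classes of $G$ arise in this way. The group $I(H)$ is $\mathrm{GU}_2(q)$, $\mathrm{SL}_2(q)$ or $\mathrm O_2^+(q)$. The first has $(q+1)^2$ classes, and the other two have at most $q+4$.
\end{proof}

\subsection{Proof of Property S}

We use the following bounds from~\cite[Corollary 1.2, Propositions 3.6 and 3.10]{FG}, together with the fact that class numbers do not increase on passing to a quotient:
\begin{gather*}
k(G)\le15.2\,q^r,\qquad k(G)\le(1+30/q)q^r,\qquad k(\mathrm{SL}_n(q))\le(1+3/q)q^{n-1},\\
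k(\mathrm{SU}_n(q))\le8.26\,q^{n-1},\qquad k(\mathrm{SU}_n(q))\le(1+7/q)q^{n-1}\quad(q\ge3).
\end{gather*}
In small rank we use the known class numbers, listed in the first table below. They come from~\cite{Mac} for the linear and unitary groups, \cite{Wall,Eno} for $\PSp_4(q)$, and~\cite[Section 4]{FG} for the exceptional groups.

\begin{theorem}\label{thm:lie}
Every simple group of Lie type considered above satisfies $\Phi(G)<1$. Moreover, $\Phi(G)\to0$ as $|G|\to\infty$.
\end{theorem}

\begin{proof}
In $\PSL_2(q)$, nonidentity elements have centralizers of order at most $q+1$, and $k(G)\le(q+5)/d$. So~\eqref{eq:Phi} gives $\Phi(G)\le(q+5)^2/((q-1)^2(q+1))\le1/2$ for $q\ge7$.

For the groups in the next table, substitute the stated bounds and the lower bound for $\gamma(G)$ into $k(G)^2/(c(G)\gamma(G))$. The bounds for $c(G)$ come from Lemma~\ref{lem:building}. In each row, the resulting expression decreases as $q$ or the rank increases. The last column is its value at the smallest parameters, rounded up.
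\[
\begin{array}{l|l|l|l|c}
G&\text{range}&k(G)\le&c(G)\ge&\Phi(G)\le\\\hline
\PSL_3(q)&q=5,\ d=1&q^2+3q&q^3&0.54\\
&q\ge7,\ d\le3&q^2+3q&q^3&0.90\\
\PSL_4(q)&q\ge4,\ d\le4&q^3+3q^2&q^5&0.84\\
\PSL_n(q)&n\ge5,\ q\ge3,\ d\le q-1&q^{n-1}+3q^{n-2}&q^{2n-3}&0.36\\
&n\ge6,\ q=2,\ d=1&q^{n-1}+3q^{n-2}&q^{2n-3}&0.79\\
\PSU_3(q)&q\ge3,\ d=1&q^2+q+2&q^3&0.97\\
&q\ge5,\ d=3&(q^2+q+12)/3&q^3&0.20\\
\PSU_4(q)&q\ge4,\ d=1&q^3+q^2+3q+2&q^4&0.59\\
&q\ge5,\ d=2&(q^3+q^2+7q+9)/2&q^4&0.26\\
&q\ge3,\ d=4&(q^3+q^2+7q+23)/4&q^4&0.88\\
\PSp_4(q)&q\ge4,\ d=1&q^2+2q+3&q^3&0.78\\
&q\ge5,\ d=2&(q^2+6q+13)/2&q^3&0.78\\
{}^2B_2(q)&q\ge8&q+3&q^2&0.28\\
{}^2G_2(q)&q\ge27&q+8&q^3&0.01\\
{}^2F_4(q)&q\ge8&q^2+4q+17&q^{10}&0.01\\
G_2(q)&q\ge3,\ d=1&q^2+2q+9&q^5&0.32\\
{}^3D_4(q)&q\ge2,\ d=1&q^4+q^3+q^2+q+6&q^9&0.32\\
F_4,E_6,{}^2E_6,E_7,E_8&q\ge2,\ d\le3&15.2\,q^r&q^{r+11}&0.68
\end{array}
\]

For the groups of Lemma~\ref{lem:polar}, suppose that $k(G)\le\kappa q^r$. Then~\eqref{eq:Phi} and~\eqref{eq:gamma} give
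\[
\Phi(G)\le\frac{\kappa d}{\delta_q}\Big(\frac{\sigma}{c_1}+\frac{\kappa q^r}{c_2}\Big).
\]
Again the right side decreases in $q$ and in the rank within each row below, and we evaluate it at the smallest parameters.
\[
\begin{array}{l|l|l|l|c}
G&\text{range}&\kappa&d\le&\Phi(G)\le\\\hline
\PSU_N(q)&q=2,\ N\ge7&8.26&3&0.60\\
&q\ge3,\ N\ge5&1+7/q&q+1&0.77\\
\PSp_{2r}(q),\ \Omega_{2r+1}(q)&q=2,\ r\ge5&15.2&1&0.75\\
&q=3,\ r\ge4&15.2&2&0.36\\
&q\ge4,\ r\ge3&1+30/q&2&0.75\\
\PO^\pm_{2r}(q)&q=2,\ r\ge6&15.2&1&0.38\\
&q=3,\ r\ge5&15.2&4&0.24\\
&q\ge4,\ r\ge4&1+30/q&4&0.38
\end{array}
\]
All these bounds tend to zero as $q^r\to\infty$. Seventeen groups remain, and they are treated in Appendix~\ref{app:lie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Groups of prime order have $\rho=1$. The alternating groups other than $\Alt_6$ were treated in Section~\ref{sec:sym}. By Theorem~\ref{thm:lie} and Appendix~\ref{app:spor}, all other finite simple groups have $\Phi<1$, and $\Phi\to0$ as the order grows. Now apply Lemma~\ref{lem:CS}.
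\end{proof}

\section{Wreath products}\label{sec:wreath}

Only characters that are trivial on the center contribute to $s(G)$, whereas all characters contribute to $\Gamma_e(G)$. We first find a group in which the characters that are nontrivial on a central involution have a slightly larger degree sum than the rest. We then magnify the difference with a wreath product.

\begin{lemma}\label{lem:seed}
There is a group $M$ of order $2^{10}$ with a central involution $z$ such that
\[
\sum_{\theta(z)=\theta(e)}\theta(e)=200,\qquad\sum_{\theta(z)=-\theta(e)}\theta(e)=208,
\]
where $\theta$ runs over $\Irr(M)$.
\end{lemma}

\begin{proof}
Let $M$ be the set of pairs $(v,a)$ with $v\in\F_2^4$ and $a=(a_{ij})_{1\le i<j\le4}\in\F_2^6$, with product
\[
(v,a)(v',a')=\big(v+v',\,(a_{ij}+a'_{ij}+v_iv'_j)_{i<j}\big).
\]
The elements $(0,a)$ form a central subgroup, whose characters are $a\mapsto(-1)^{\sum\beta_{ij}a_{ij}}$ for $\beta\in\F_2^6$. Evaluating on commutators identifies $\beta$ with an alternating form on $\F_2^4$. If this form has rank $2\ell$, then $M$ has $16/4^\ell$ irreducible characters over $\beta$, each of degree $2^\ell$. Their degree sum is $16/2^\ell$. The rank is $4$ exactly when $\beta_{12}\beta_{34}+\beta_{13}\beta_{24}+\beta_{14}\beta_{23}=1$.

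Let $z=(0,a)$, where $a_{12}=a_{34}=1$ and the other entries vanish. The expression $\beta_{13}\beta_{24}+\beta_{14}\beta_{23}$ takes the value $0$ ten times and the value $1$ six times on $\F_2^4$. So among the $32$ forms with $\beta_{12}=\beta_{34}$, there are $1$, $15$ and $16$ of ranks $0$, $2$ and $4$. Among the other $32$, there are $20$ of rank $2$ and $12$ of rank $4$. The two sums are $16+15\cdot8+16\cdot4=200$ and $20\cdot8+12\cdot4=208$.
\end{proof}

For a finite group $K$, put
\[
T_n(t)=\sum_{0\le j\le n/2}\frac{n!}{(n-2j)!\,j!\,2^j}\,t^{n-2j}|K|^j .
\]
By Lemma~\ref{lem:wreath}, $\Gamma_e(K\wr S_n)=T_n(\Gamma_e(K))$.

\begin{lemma}\label{lem:abs}
There is a constant $A$, depending only on $K$, such that
\[
\sum_C|\Gamma_{K\wr S_n}(C)|\le A\,(n+1)^{k(K)}\,\Gamma_e(K\wr S_n),
\]
where $C$ runs over all conjugacy classes of $K\wr S_n$.
\end{lemma}

\begin{proof}
Write $T_n=\Gamma_e(K\wr S_n)$. Split an element into $w_1\in K\wr S_{n-j}$, consisting of its cycles of length one, and $w_2\in K\wr S_j$, consisting of its other cycles. By Lemma~\ref{lem:wreath}, its column sum is the product of those of $w_1$ and $w_2$. There are at most $(n+1)^{k(K)}$ possible classes for $w_1$, each with column sum at most $T_{n-j}$ in absolute value.

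There are at most $(2|K|)^j$ possible classes for $w_2$. Since $w_2$ has at most $j/2$ cycles, these can be partitioned into singletons and pairs in at most $2^jj^{j/4}$ ways. Each partition has weight at most $(2|K|)^j$ in absolute value. Finally, Lemma~\ref{lem:wreath} gives $T_n\ge T_{n-j}T_j$, and $T_j\ge\sqrt{j!}$. So we may take
\[
A=\sum_{j\ge0}\frac{(8|K|^2)^j\,j^{j/4}}{\sqrt{j!}}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
If $t'\ge t\ge\sqrt{|K|}$, then $T_n(t')\ge(t'/t)^{\sqrt n-2}\,T_n(t)/(n+1)$.
\end{lemma}

\begin{proof}
Take a largest term of $T_n(t)$, and let $f$ be its exponent of $t$. If $f<n$, then the ratio of the term with exponent $f+2$ to this term is
\[
\frac{t^2(n-f)}{|K|(f+1)(f+2)}\le1 .
\]
Hence $(f+1)(f+2)\ge n-f$, and $f>\sqrt n-2$. The last inequality also holds if $f=n$. The chosen term is at least $T_n(t)/(n+1)$, and replacing $t$ by $t'$ multiplies it by $(t'/t)^f$.
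\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Take $M$ and $z$ from Lemma~\ref{lem:seed}. Put $Z=\langle z\rangle$ and $K=M/Z$, so that $|K|=512$ and $\Gamma_e(K)=200$. Define
\[
G_n=(M\wr S_n)/Z_0,\qquad Z_0=\{(z_1,\dots,z_n)\in Z^n: z_1\cdots z_n=e\}.
\]
Then $Z^n/Z_0$ is a central subgroup of $G_n$ of order $2$, with quotient $K\wr S_n$.

The row sums of $G_n$ are the multiplicities in the conjugation representation. They therefore vanish for characters that do not factor through $K\wr S_n$. At most two classes of $G_n$ lie over each class of $K\wr S_n$. So Lemma~\ref{lem:abs} gives
\[
s(G_n)\le2\sum_C|\Gamma_{K\wr S_n}(C)|\le2A\,(n+1)^{k(K)}\,T_n(200).
\]

Let $X=\{\theta\in\Irr(M):\theta(z)=-\theta(e)\}$. Then $\sum_X\theta(e)=208$ and $\sum_X\theta(e)^2=|K|$. The irreducible characters of $M\wr S_n$ indexed by families $(\lambda^\theta)$ supported on $X$ are trivial on $Z_0$. Repeating the proof of Lemma~\ref{lem:wreath} at the identity, with $f$ taking values in $X$, shows that their degree sum is $T_n(208)$. Thus $\Gamma_e(G_n)\ge T_n(208)$. By Lemma~\ref{lem:growth},
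\[
0<\rho(G_n)\le2A\,(n+1)^{k(K)+1}\Big(\frac{25}{26}\Big)^{\sqrt n-2}\longrightarrow0 .
\]

Finally, let $0<a<b$. Choose $n$ with $\rho(G_n)<a$. By Proposition~\ref{prop:Sn}, choose $m$ with $1<\rho(S_m)<b/a$. Then $\rho(G_n\times S_m^{\,j})=\rho(G_n)\rho(S_m)^j$ lies in $(a,b)$ for some $j$.
\end{proof}

\appendix

\section{Small Coxeter groups}\label{app:cox}

The following values of $\rho$, written as $s/\Gamma_e$, are taken from~\cite{ADP}.
\begin{align*}
S_1,\dots,S_{12}:&\quad \tfrac11,\ \tfrac22,\ \tfrac54,\ \tfrac{13}{10},\ \tfrac{31}{26},\ \tfrac{89}{76},\ \tfrac{259}{232},\ \tfrac{842}{764},\ \tfrac{2810}{2620},\ \tfrac{10020}{9496},\ \tfrac{37266}{35696},\ \tfrac{145373}{140152};\\
B_1,\dots,B_9:&\quad \tfrac22,\ \tfrac86,\ \tfrac{26}{20},\ \tfrac{112}{76},\ \tfrac{410}{312},\ \tfrac{1860}{1384},\ \tfrac{8074}{6512},\ \tfrac{40376}{32400},\ \tfrac{199050}{168992};\\
D_6,D_8,\dots,D_{14}:&\quad \tfrac{930}{752},\ \tfrac{21796}{17040},\ \tfrac{542616}{475712},\ \tfrac{18040858}{15687872},\ \tfrac{647826742}{594638592};\\
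E_6,E_7,E_8,F_4,H_3,H_4:&\quad \tfrac{995}{892},\ \tfrac{10734}{10208},\ \tfrac{220772}{199952},\ \tfrac{200}{140},\ \tfrac{40}{32},\ \tfrac{770}{572}.
\end{align*}
For the dihedral group of order $2n$, the ratio is $\frac{3n+1}{2n+2}$ if $n$ is odd and at most $\frac{3n+4}{2n+4}$ if $n$ is even~\cite[Section 2]{ADP}.

In $D_4$, the squares are the identity, its negative, the diagonal matrices with two negative entries, the two classes with two positive $2$-cycles, and the elements of order $3$. They have $44$, $12$, $4$, $4$, $4$ and $2$ square roots respectively. Hence $\rho(D_4)=70/44$.

\section{Small groups of Lie type}\label{app:lie}

The class numbers below are from~\cite{Atlas}. We bound $k\eta$ by $k^2/q^{2n-3}$ for $\PSL_n(q)$, and by Lemma~\ref{lem:polar} otherwise. In each case $k\eta<\gamma$, so $\Phi<1$ by~\eqref{eq:Phi}.
\[
\begin{array}{l|rrr||l|rrr}
G&k&k\eta\le&\gamma\ge&G&k&k\eta\le&\gamma\ge\\\hline
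\PSL_3(3)&12&5.34&7.70&\Omega_7(3)&58&2.98&11.83\\
\PSL_3(4)&10&1.57&4.92&\Omega_8^+(2)&53&9.63&10.38\\
\PSL_4(3)&29&3.47&11.41&\Omega_8^-(2)&39&6.02&11.76\\
\PSL_5(2)&27&5.70&9.53&\Omega_{10}^+(2)&97&3.05&21.37\\
\PSU_5(2)&47&11.57&13.05&\Omega_{10}^-(2)&115&3.87&22.75\\
\PSU_6(2)&46&1.24&8.56&\PO_8^+(3)&114&1.60&17.53\\
\Sp_8(2)&81&6.37&11.03&\PO_8^-(3)&112&1.56&35.94\\
\PSp_6(3)&74&4.34&11.83&&&&
\end{array}
\]
Two groups need a better lower bound for $\Gamma_e$. For $\Sp_6(2)$ we have $k=30$, and Lemma~\ref{lem:polar} gives $k\eta<11.8$. This group has order $1451520$ and $5103$ involutions, so $\Gamma_e^2/|G|>17$. For $\PSU_4(2)$ we have $k=20$, $c=40$, $\Gamma_e=576$ and $|G|=25920$. So $k\eta\le9.5<12.8=\Gamma_e^2/|G|$. Thus $\Phi<1$ in both cases.

\section{Sporadic groups}\label{app:spor}

Since $\Gamma_e^2\ge|G|$, we have $\Phi\le k(k-1)/c$. By~\cite{Atlas}, every sporadic group has $k\le194$. Every sporadic group not listed below has $c>40000>194\cdot193$. The table also includes the Tits group.
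\[
\begin{array}{c|ccccccc}
G&M_{11}&M_{12}&M_{22}&M_{23}&M_{24}&J_1&J_2\\\hline
k&10&15&12&17&26&15&21\\
c&165&396&1155&3795&11385&1463&315\\\hline\hline
G&J_3&HS&McL&He&Fi_{22}&Fi_{23}&{}^2F_4(2)'\\\hline
k&21&24&24&33&65&98&22\\
c&26163&5775&22275&24990&3510&31671&1755
\end{array}
\]
Thus $k(k-1)<c$, except for $J_2$ and $Fi_{22}$, where $k(k-1)<2c$. These two groups have orders $604800$ and $64561751654400$, and contain classes of $2520$ and $36486450$ involutions respectively. So $\Gamma_e^2>10\,|G|$ for both, and $\Phi<1$ in every case.

\end{document}
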